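\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb, hyperref}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\K{{\mathbb K}}
\def\F{{\mathcal F}}
\def\M{{\mathcal M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\dist}{dist}

\title{Singular Values of Crossing Flattenings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We ask which singular values can occur together in a given family of flattenings of a tensor. For families that include the principal flattenings, we prove a dichotomy. If the family forms a tree, the squared singular values fill a polyhedral cone. If two flattenings cross, every compact semi-algebraic set is an affine section of the feasible set, and deciding feasibility is complete for the existential theory of the reals. In the limit of large dimensions, the problem is decidable for trees and undecidable, even approximately, for a crossing pair. Tensors of order four already show this behavior. This settles when the feasibility problem of Hackbusch and Uschmajew has a solution like that of Horn's problem.
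\end{abstract}

\section{Introduction}\label{s1}

A tensor of order $d$ can be reshaped into a matrix in $2^{d-1}-1$ ways. Hackbusch and Uschmajew \cite{HU} asked which singular values these flattenings can have simultaneously, and what can be said about the tensors that share them. Seigal \cite{Sei} took up both questions for the principal flattenings of real binary tensors, in search of a semi-algebraic description. We allow any family of flattenings that includes the principal ones, and we determine the families for which a structured answer exists.

Theorem \ref{dich} shows that the feasible set is either a polyhedral cone, or as complicated as a semi-algebraic set can be. Corollary \ref{binary} shows that, for binary tensors, three flattenings beyond the principal ones bring about the second case. Theorem \ref{limit} extends the dichotomy to the limit of large dimensions, where it separates a decidable problem from an undecidable one. The negative results all come from Theorem \ref{core}, which converts any system of polynomial equations in orthogonal matrices into a list of singular values. Section \ref{s6} applies it to the fibers. The first sign of trouble appears in format $2\times2\times2\times2$.

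\begin{example}\label{ex1}
Take a real $2\times2\times2\times2$ tensor of norm one, whose flattening with row modes $\{1,3\}$ has rank one. Its entries are $A_{ik}B_{jl}$, for matrices $A$ and $B$ of norm one. Let $p$ and $q$ be the largest eigenvalues of $AA^T$ and $BB^T$. These are the largest squared singular values in modes one and two. The flattening with row modes $\{1,2\}$ has Gram matrix $AA^T\otimes BB^T$, whose largest eigenvalue is $pq$. The triple $(p,q,pq)$ takes the values $(1,1,1)$ and $(\frac12,\frac12,\frac14)$, but not their average. Hence the set of squared singular values is not convex.
\end{example}

Let $\K$ be $\R$ or $\C$, let $d\ge3$, and let $T\in\K^{n_1}\otimes\cdots\otimes\K^{n_d}$. For a non-empty set $S\subseteq\{1,\ldots,d-1\}$, let $M_S$ be the flattening whose rows are indexed by the modes in $S$. Up to transposition, every flattening arises once in this way. The Gram matrix $G_S=M_SM_S^*$ is a partial trace of $G_{\{1,\ldots,d-1\}}$. We write $\lambda_S(T)$ for its eigenvalues in weakly decreasing order. They are the squared singular values of $M_S$, padded with zeros. The \emph{principal} flattenings are given by the singletons and by $\{1,\ldots,d-1\}$. Two tensors are \emph{equivalent} if they differ by an orthogonal change of basis in each mode (a unitary one if $\K=\C$).

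\begin{definition}
Let $\F$ be a family of flattenings that contains the principal ones. The \emph{feasible set} $\Sigma^\K_\F$ of a format consists of the tuples $(\lambda_S(T))_{S\in\F}$, as $T$ ranges over the tensors of that format. Two members of $\F$ \emph{cross} if they intersect and neither contains the other. The family is \emph{laminar} if no two members cross.
\end{definition}

Laminar families are those of the Tucker, tensor train and hierarchical formats, and much is known about them. Over $\C$, the principal case is the one-body quantum marginal problem. Its inequalities were found by Klyachko \cite{Kly}, see also \cite{VW}, and for order three its membership problem lies in $\mathrm{NP}\cap\mathrm{coNP}$ \cite{BCMW}. Kr\"amer \cite{Kra} decoupled the problem along a tree and related the tensor train case to Horn's problem on sums of Hermitian matrices.

For crossing families, Christandl, \c{S}ahino\u{g}lu and Walter \cite{CSW} characterized feasibility for six flattenings of an order four tensor by the asymptotics of recoupling coefficients. Huber and Wyderka \cite{HW} gave a semidefinite hierarchy that refutes infeasible tuples. Liu's hardness theorem for overlapping marginals \cite{Liu} concerns prescribed matrices and a growing number of modes, so the tensor there is exponentially larger than the input. To our knowledge, no hardness result was known for singular values at fixed order.

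\begin{theorem}\label{dich}
Let $\F$ be a family that contains the principal flattenings.
\begin{enumerate}
\item Suppose $\F$ is laminar. In every format, $\Sigma_\F^\R=\Sigma_\F^\C$, and this set is a rational polyhedral cone.
\item Suppose two members of $\F$ cross, and let $\K$ be $\R$ or $\C$.
\begin{enumerate}[(a)]
\item For every compact semi-algebraic set $Z\subset\R^k$, there is a format and an injective affine map $\iota$ with $\iota^{-1}(\Sigma^\K_\F)=Z$.
\item Deciding whether a rational tuple lies in $\Sigma_\F^\K$, with the format as part of the input, is $\exists\R$-complete. In particular, it is NP-hard.
\item There is a format in which $\Sigma_\F^\R\neq\Sigma_\F^\C$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Here $\exists\R$ is the class of problems that reduce in polynomial time to the solvability of a system of polynomial equations over $\R$. The first part of the theorem combines known results, and the second part is new. No projection is involved in (a): the set $Z$ is a slice of the feasible set itself. The same phenomenon occurs in the setting of \cite{Sei}.

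\begin{corollary}\label{binary}
Every compact semi-algebraic set is an affine section of the feasible set of real $2\times2\times\cdots\times2$ tensors, for some order $d$ and some family that consists of the principal flattenings and three others.
\end{corollary}

One might hope that these difficulties fade as the dimensions grow. To make this precise, take the product of $T$ with the matrix $I_t/\sqrt t$, placed on modes $1$ and $d$. This multiplies $n_1$ and $n_d$ by $t$. If $1\in S$, it replaces each entry $\mu$ of $\lambda_S$ by $t$ copies of $\mu/t$. If $1\notin S$, it leaves $\lambda_S$ unchanged. We apply this rule to any tuple $\lambda$, and call the result its \emph{amplification} $\lambda^{(t)}$. Define
$$\delta^\K(\lambda)=\inf_{t\ge1}\ \dist\big(\lambda^{(t)},\Sigma_\F^\K\big).$$
The distance is in the $\ell^1$ norm, and the feasible set is that of the enlarged format. Thus $\delta^\K(\lambda)=0$ says that $\lambda$ describes a limit of singular value distributions.

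\begin{theorem}\label{limit}
Let $\F$ be a family that contains the principal flattenings.
\begin{enumerate}
\item If $\F$ is laminar, the infimum $\delta^\K(\lambda)$ is attained at $t=n_2n_3\cdots n_{d-1}$. In particular, it is computable.
\item Suppose two members of $\F$ cross, and number the modes so that both contain $1$. There is an algorithm that assigns a format and a rational tuple $\lambda$ to each Turing machine, with the following property. If the machine halts, some amplification of $\lambda$ is feasible over $\R$. If it does not halt, then $\delta^\R(\lambda)\ge\delta^\C(\lambda)>0$.
\end{enumerate}
\end{theorem}

In the second case, the rational tuples with $\delta^\K(\lambda)>0$ are not recursively enumerable. Hence no algorithm approximates $\delta^\K$ to a requested accuracy. Nor can any recursively generated list of computable inequalities, like that of Horn, cut out the limiting set.

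The main construction concerns order four. We abbreviate the seven flattenings to $1,2,3,12,13,23,123$. Let $f_1,\ldots,f_k$ be polynomials with real coefficients in non-commuting variables $U_1,\ldots,U_s,U_1^*,\ldots,U_s^*$, and let $x\in\R^k$. A \emph{solution of size $t$} is a tuple of $t\times t$ matrices $U_i$, orthogonal if $\K=\R$ and unitary if $\K=\C$, such that
\begin{equation}\label{eqs}
f_l(U)^*f_l(U)=x_l^2\,I,\qquad 1\le l\le k.
\end{equation}
For $x_l=0$ this is the equation $f_l(U)=0$.

\begin{theorem}\label{core}
Given $f_1,\ldots,f_k$, there is an integer $n$ and an injective affine map $x\mapsto\lambda(x)$, with values in the tuples of seven lists for the format $4\times n\times n\times4n^2$, such that the following hold for both fields and all $t\ge1$.
\begin{enumerate}[(i)]
\item Suppose a tensor of format $4t\times n\times n\times4tn^2$ agrees with $\lambda(x)^{(t)}$ in the flattenings $2,3,12,13,123$. Then it agrees in all seven, $x\ge0$, and \eqref{eqs} has a solution of size $t$.
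\item For $x\in[0,1]^k$, the space of such tensors up to equivalence is homeomorphic to the space of solutions of size $t$ up to simultaneous conjugation.
\end{enumerate}
If the $f_l$ have rational coefficients and are listed term by term, then $n$ and the map can be computed in polynomial time.
\end{theorem}

Several ingredients have earlier sources. Lemma \ref{force} starts from the equality case of Klyachko's basic inequalities \cite{Kly}. Extremal configurations of this kind underlie the NP-hardness proof for Kronecker coefficients in \cite{IMW}, and sums of matrices are embedded in marginal problems in \cite{CSW}. Recording a product by a triangle, as in Lemma \ref{mult}, is a von Staudt construction of the type used in \cite{KY}. The model for Theorem \ref{dich}(2) is the universality of Mn\"ev \cite{Mn} and of Kapovich and Millson \cite{KM}. Theorem \ref{limit}(2) relies on $\mathrm{MIP}^*=\mathrm{RE}$ \cite{JNVWY}. A Horn problem with matrix coefficients was linked to Connes' embedding problem by Collins and Dykema \cite{CD}.

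\section{The Laminar Case}\label{s2}

Let $\F$ be laminar. The \emph{children} of a set $S\in\F$ with $|S|\ge2$ are the maximal members of $\F$ properly contained in $S$. They partition $S$. The following decoupling is essentially that of \cite{Kra}.

\begin{lemma}\label{tree}
A tuple $\lambda$ is feasible if and only if $\lambda_{\{1,\ldots,d-1\}}$ has at most $n_d$ non-zero entries and, for each $S\in\F$ with $|S|\ge2$, there is a positive semidefinite matrix on $\bigotimes_{i\in S}\K^{n_i}$ with spectrum $\lambda_S$ whose partial trace on each child $S'$ has spectrum $\lambda_{S'}$.
\end{lemma}

\begin{proof}
The Gram matrices of a tensor show that the conditions are necessary. For the converse we work up from the singletons. Suppose each child $S'$ of $S$ has a matrix $G_{S'}$ with the required spectra on $S'$ and on all members of $\F$ below it. Take the matrix provided for $S$. Conjugate it by a tensor product of orthogonal or unitary matrices, one for each child, so that its partial traces become the $G_{S'}$. At the top we obtain a matrix of rank at most $n_d$. Factoring it as $MM^*$ gives the tensor.
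\end{proof}

\begin{proof}[Proof of Theorem \ref{dich}(1)]
The condition at each $S$ in Lemma \ref{tree} is a feasibility problem for principal flattenings. Over $\C$, its solutions form the moment cone of a representation of a product of unitary groups. This is a rational polyhedral cone, by Mumford's theorem \cite{Ness}. The real convexity theorem of O'Shea and Sjamaar \cite{OS}, applied to complex conjugation on the projective space of tensors, says that the real points have the same moment polytope. The feasible set is cut out by these cones and by the vanishing of some coordinates.
\end{proof}

For a decreasing list $\alpha$ of length $at$, let $\bar\alpha$ be the list of the sums of its $a$ consecutive blocks of $t$ entries. The next fact appears in work of Bercovici and Li on Horn's problem in large dimensions, see \cite{BL}. We recall the proof.

\begin{lemma}\label{avg}
If Hermitian matrices of size $at$ have spectra $\alpha_1,\ldots,\alpha_w$ and their sum has spectrum $\gamma$, then there are Hermitian matrices of size $a$ with spectra $\bar\alpha_1,\ldots,\bar\alpha_w$ whose sum has spectrum $\bar\gamma$.
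\end{lemma}

\begin{proof}
By induction on the partial sums, it suffices to treat two summands, with spectra $\alpha$ and $\beta$. By the solution of Horn's problem \cite{Ful}, the conditions are the trace identity and the inequalities $\sum_K\gamma\le\sum_I\alpha+\sum_J\beta$. Here $(I,J,K)$ ranges over the triples of index sets whose partitions have a non-zero Littlewood--Richardson coefficient. An inequality for $(\bar\alpha,\bar\beta,\bar\gamma)$ is the inequality for $(\alpha,\beta,\gamma)$ in which each index is replaced by its block. On partitions, this replaces each box by a $t\times t$ square. The coefficient stays non-zero, because non-vanishing is preserved by scaling and by transposing the three partitions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}(1)]
By Theorem \ref{dich}(1) we may work over $\C$. Put $t_0=n_2\cdots n_{d-1}$. Let $\mu$ be feasible in the format enlarged by $t$. Form $\bar\mu$ by taking block sums in the lists with $1\in S$. Then
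$$\|\lambda^{(t_0)}-\bar\mu^{(t_0)}\|_1=\|\lambda-\bar\mu\|_1\le\|\lambda^{(t)}-\mu\|_1,$$
so it suffices to show that $\bar\mu^{(t_0)}$ is feasible. We use Lemma \ref{tree}. The rank condition holds, and nothing changes at the sets that do not contain $1$.

Let $1\in S$, and let $S'$ be the child containing $1$. The matrix $G_S$ acts on $\C^{at}\otimes W$, where $W$ collects the other children and has dimension $w\le t_0$. Choose a basis of $W$ that diagonalizes the partial trace $\omega$ of $G_S$ on $W$. Write $G_S=MM^*$, where $M$ is square with block rows $M_1,\ldots,M_w$. Then $\sum M_iM_i^*$ has spectrum $\mu_{S'}$, the matrix $\sum M_i^*M_i$ has spectrum $\mu_S$, and $\tr(M_iM_i^*)=\omega_{ii}$.

Apply Lemma \ref{avg} to both sums. We obtain positive semidefinite matrices $A_i$ of size $a$ and $B_i$ of size $aw$, whose sums have spectra $\bar\mu_{S'}$ and $\bar\mu_S$. The matrices $A_i$ and $B_i$ have the same non-zero eigenvalues, and trace $\omega_{ii}$. So there is a matrix $N_i$ with $N_iN_i^*=A_i$ and $N_i^*N_i=B_i$.

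Let $P$ be the cyclic shift of size $t_0$, and let $M'$ have block rows $N_i\otimes P^i/\sqrt{t_0}$. These blocks are pairwise orthogonal, since $w\le t_0$. Hence $M'M'^*$ has partial trace $\omega$ on $W$. Its spectrum, and the spectrum of its other partial trace, are the amplifications of $\bar\mu_S$ and $\bar\mu_{S'}$. This proves feasibility. The distance to a single feasible set is computable by quantifier elimination.
\end{proof}

\section{The Construction}\label{s3}

We prove Theorem \ref{core} in three steps. First, singular values force the Gram matrix $G_{123}$ to encode a table of matrices whose rows and columns sum to zero. Next, such tables express arbitrary linear equations between matrices with prescribed spectra. Finally, these linear equations express multiplication.

In this section, $\M$ is the algebra of $4t\times4t$ matrices over $\K$, and $\tau$ is its normalized trace. The three lemmas also hold, with the same proofs, when $\M$ is a von Neumann algebra with a faithful normal tracial state $\tau$. This is needed only in Section \ref{s5}. We use the norm $\|X\|_2=\tau(X^*X)^{1/2}$. A self-adjoint $X\in\M$ \emph{has spectrum} $\theta=(\theta_1,\ldots,\theta_4)$ if $\tau(X^r)=\frac14\sum_i\theta_i^r$ for all $r\ge1$. For a matrix, this means that its eigenvalues are the $\theta_i$, each repeated $t$ times. All lists $\theta$ below sum to zero.

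\begin{definition}
A \emph{table} with spectra $(\theta_{jk})$, for $0\le j,k<n$, is an array of self-adjoint elements $\Gamma_{jk}\in\M$ with spectra $\theta_{jk}$, in which every row and every column sums to zero.
\end{definition}

On $\M\otimes\Mat_n\otimes\Mat_n$ we use the trace $\Tr=\tau\otimes\tr\otimes\tr$. For an element $\rho$, we write $\rho_{12}$ and $\rho_{13}$ for the partial traces over the third and the second factor. We also write $\Tr$ for $\tau\otimes\tr$. Put
$$h_{jk}=1+nj+k,\qquad H=\bigoplus_{j,k}h_{jk}I .$$
The $h_{jk}$ are the integers $1,\ldots,n^2$. Let $\Lambda$ be the concatenation of the lists $h_{jk}+\theta_{jk}$, in order of decreasing $h_{jk}$. For any table, the element
\begin{equation}\label{rho}
\rho=H+\bigoplus_{j,k}\Gamma_{jk}
\end{equation}
has spectrum $\Lambda$. It has the same six proper partial traces as $H$, because the $\Gamma_{jk}$ have trace zero and cancel along rows and columns. The first lemma is a converse.

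\begin{lemma}\label{force}
Assume that $\Lambda$ is weakly decreasing. Let $\rho$ be self-adjoint, with
\begin{enumerate}[(a)]
\item $\Tr\rho^r=\frac14\sum_i\Lambda_i^r$ for all $r\ge1$,
\item $\Tr(\rho H)=\Tr H^2$,
\item $\Tr\rho_{12}^2=\Tr H_{12}^2$ and $\Tr\rho_{13}^2=\Tr H_{13}^2$.
\end{enumerate}
Then $\rho$ has the form \eqref{rho}, for a table with spectra $(\theta_{jk})$.
\end{lemma}

\begin{proof}
For $1\le a<n^2$, let $\Pi_a$ be the projection onto the blocks with $h_{jk}>a$. Then $H=I+\sum_a\Pi_a$. Fix $a$, and choose a number $c$ that weakly separates the entries of $\Lambda$ with $h_{jk}>a$ from the others. Write $\rho-c=\rho_+-\rho_-$ for the decomposition into positive and negative parts. By (a), and since each $\theta_{jk}$ sums to zero,
$$\Tr\rho_+=\sum_{h_{jk}>a}(h_{jk}-c)=\Tr\big((H-c)\Pi_a\big).$$
Therefore
\begin{equation}\label{kyfan}
\Tr(H\Pi_a)-\Tr(\rho\Pi_a)=\Tr\big(\rho_+(I-\Pi_a)\big)+\Tr(\rho_-\Pi_a).
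\end{equation}
Both terms on the right are non-negative. We have $\Tr\rho=\Tr H$ by (a), so (b) says that the left sides of \eqref{kyfan} sum to zero over $a$. Hence $\rho_+(I-\Pi_a)=\rho_-\Pi_a=0$, which gives $(\rho-c)\Pi_a=\rho_+$.

It follows that $\rho$ commutes with $\Pi_a$, and that its spectrum on the range of $\Pi_a$ is the part of $\Lambda$ with $h_{jk}>a$. This holds for all $a$. So $\rho$ is block diagonal, and its $(j,k)$ block is $h_{jk}I+\Gamma_{jk}$, where $\Gamma_{jk}$ has spectrum $\theta_{jk}$.

Let $R_j=\sum_k\Gamma_{jk}$. Then $\rho_{12}=H_{12}+\bigoplus_jR_j$. The blocks of $H_{12}$ are scalar and $\tau(R_j)=0$, so
$$\Tr\rho_{12}^2=\Tr H_{12}^2+\sum_j\|R_j\|_2^2 .$$
By (c), the row sums vanish. The same argument with $\rho_{13}$ applies to the columns.
\end{proof}

Condition (c) uses just one number from each crossing flattening. Given the norm of the tensor, this number is equivalent to the sum of squares of the $2\times2$ minors of the flattening. For a flattening with two rows, that sum is the Gram determinant of \cite{Sei}.

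\begin{definition}
A \emph{spectral system} consists of self-adjoint unknowns $X_1,\ldots,X_p$, a prescribed spectrum $\theta_i$ for each, and linear equations $\sum_ic_{li}X_i=0$ with real coefficients, for $1\le l\le r$. Every unknown must occur in some equation.
\end{definition}

In a table, each entry occurs in only two equations. The second step removes this restriction. We first show the layout in a small case.

\begin{example}[Horn's problem]
The equation $X_1+X_2-X_3=0$ corresponds to the table
$$\begin{bmatrix}
X_1&0&X_2&0&0&-X_3\\
0&-X_1&0&-X_2&X_3&0\\
-X_1&X_1&0&0&0&0\\
0&0&-X_2&X_2&0&0\\
0&0&0&0&-X_3&X_3
\end{bmatrix}.$$
The first two rows are the equation and its negative. Each unknown has one column for its positive multiples and one for its negative multiples. One further row balances and links these two columns.
\end{example}

\begin{lemma}\label{table}
Given a spectral system and $n\ge\max(2r+p,2p)$, there is a real $n\times n$ matrix $g$ and an assignment of an unknown $X_{i(k)}$ to each column $k$, such that
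$$(X_1,\ldots,X_p)\mapsto\big(g_{jk}X_{i(k)}\big)_{jk}$$
is a bijection from solutions of the system to tables with spectra $(g_{jk}\theta_{i(k)})$. The matrix $g$ depends only on the coefficients $c_{li}$, and may be rescaled by any positive number.
\end{lemma}

\begin{proof}
Give each unknown two columns, $i^+$ and $i^-$. Give each equation two rows, one for the equation and one for its negative. In these rows, place the coefficient of $X_i$ in column $i^+$ if it is positive, and in column $i^-$ if it is negative. Put $K_i=\sum_l|c_{li}|>0$. Add a row for each $i$, with $-K_i$ in column $i^+$ and $K_i$ in column $i^-$. All other entries of $g$ are zero. The columns of $g$ sum to zero, so a solution gives a table.

Conversely, take a table with the stated spectra. Write the balancing entry of column $i^+$ as $-K_iX$, so that $X$ has spectrum $\theta_i$. The other non-zero positions in this column hold elements $Y_l$, one for each $l$ with $c_{li}\ne0$. They satisfy $\|Y_l\|_2=|c_{li}|\,\|X\|_2$ and $\sum_lY_l=K_iX$. Hence
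$$\sum_l\frac{\big\|Y_l-|c_{li}|X\big\|_2^2}{|c_{li}|}=2K_i\|X\|_2^2-2\,\tau\Big(X\sum_lY_l\Big)=0,$$
and $Y_l=|c_{li}|X$. In the same way, column $i^-$ consists of the prescribed multiples of a single element. The linking row shows that this element is also $X$, and we call it $X_i$. The remaining rows are the equations of the system.
\end{proof}

In a spectral system we can prescribe the spectrum of a linear combination of unknowns, by naming it as a new unknown. We do so freely in the third step.

\begin{lemma}\label{mult}
Given $f_1,\ldots,f_k$, there is a spectral system in which $k$ unknowns have spectra $(x_l,0,0,-x_l)$, and all other data are independent of $x$, with the following properties for $x\ge0$.
\begin{enumerate}[(i)]
\item A solution in $\M$ gives a projection $E$ with $\tau(E)=\frac14$ and unitaries in $E\M E$ that satisfy \eqref{eqs}.
\item Solutions in $4t\times4t$ matrices, up to conjugation, correspond bijectively to solutions of \eqref{eqs} of size $t$, up to conjugation. The map from the latter to the former is continuous.
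\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The frame.} Take four unknowns $E_a-\frac14I$, each with spectrum $(\frac34,-\frac14,-\frac14,-\frac14)$, whose sum is zero. The $E_a$ are projections of trace $\frac14$ that sum to $I$, so they are pairwise orthogonal. Each $Z_{ab}=E_a-E_b$ is a linear combination of the unknowns.

\emph{Edges.} Let $ab$ be $12$, $23$ or $13$, and let $c,d$ be the other two indices. An \emph{$ab$-edge} is an unknown $X$ with spectrum $(1,0,0,-1)$, such that
$$X+Z_{cd},\qquad X-Z_{cd},\qquad \tfrac15(3X+4Z_{ab})+Z_{cd}$$
all have spectrum $(1,1,-1,-1)$. These three elements then square to $I$. Adding the first two identities gives $X^2=E_a+E_b$, so $XE_c=XE_d=0$. The third identity then gives $XZ_{ab}+Z_{ab}X=0$. Hence
\begin{equation}\label{edge}
X=u+u^*,\qquad u=E_aXE_b,\qquad uu^*=E_a,\qquad u^*u=E_b .
\end{equation}
Conversely, every $X$ of the form \eqref{edge} satisfies the conditions.

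\emph{Triangles.} Take a $12$-edge, a $23$-edge and a $13$-edge, with blocks $u,v,w$ and sum $Y$. We call them \emph{flat} if $Y$ has spectrum $(2,0,-1,-1)$. Expanding the cube gives $\tau(Y^3)=6\,\mathrm{Re}\,\tau(uvw^*)$, and therefore
$$\|uv-w\|_2^2=\tfrac12-\tfrac13\tau(Y^3).$$
For a flat triangle $\tau(Y^3)=\frac32$, so $uv=w$. Conversely, if $uv=w$, then on the first three blocks $Y$ is conjugate to the adjacency matrix of a triangle, tensored with an identity. So $Y$ has the stated spectrum.

\emph{Variables.} Fix a flat triangle with blocks $e_{12},e_{23},e_{13}$. It represents the identity. A variable $V$ is represented by three edges, with blocks $v_{12},v_{23},v_{13}$, such that $(v_{12},e_{23},v_{13})$ and $(e_{12},v_{23},v_{13})$ are flat. This says precisely that
$$v_{12}=Ve_{12},\qquad v_{13}=Ve_{13},\qquad v_{23}=e_{12}^*Ve_{13}$$
for a unitary $V\in E_1\M E_1$. For three variables $U,V,W$, the triangle $(u_{12},v_{23},w_{13})$ is flat if and only if $UV=W$.

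\emph{Equations.} Introduce a variable for each $U_i$, for each $U_i^*$, and for each initial segment of each monomial in the $f_l$. Impose the products that define them, including $U_iU_i^*=I$. Let $F_l$ be the linear combination of $12$-edges that has the coefficients of $f_l$. Its only non-zero blocks are $f_l(U)e_{12}$ and the adjoint. We require $F_l$ to have spectrum $(x_l,0,0,-x_l)$. This forces $f_l(U)^*f_l(U)\le x_l^2E_1$, with equality of traces, and hence \eqref{eqs}. Conversely, \eqref{eqs} gives this spectrum. This proves (i), with $E=E_1$.

For matrices, choose orthonormal bases for the ranges of the $E_a$ in which $e_{12}$, $e_{23}$ and $e_{13}$ are identity blocks. Every unknown is then determined by $U_1,\ldots,U_s$, and depends continuously on them. The changes of basis that preserve this form are $\mathrm{diag}(Q,Q,Q,Q')$. They conjugate the $U_i$ by $Q$, and $Q'$ acts trivially. This proves (ii).
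\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
Apply Lemma \ref{table} to the system of Lemma \ref{mult}. Scale $g$ so that all entries of the resulting lists $\theta_{jk}$ have absolute value less than $\frac12$, for all $x\in[0,1]^k$. Write the constant lists in decreasing order, and write the others as $|g_{jk}|\,(x_l,0,0,-x_l)$. Define $\lambda_{123}(x)=\Lambda$. Define the other six lists to be the spectra of the partial traces of $H$, taken as a matrix on $\K^4\otimes\K^n\otimes\K^n$. The map $x\mapsto\lambda(x)$ is affine and injective. Each step of its construction has polynomial size.

Let $T$ be as in (i), and put $\rho=tG_{123}$. The list $\Lambda$ is weakly decreasing, because $\lambda_{123}(T)$ is. In particular $x\ge0$. Change basis in modes two and three so that $G_2$ and $G_3$ equal the corresponding partial traces of $H/t$. This is possible since the spectra agree. The formula $h_{jk}=1+nj+k$ shows that $H$ is a sum of an operator on mode two and an operator on mode three. Hence $\Tr(\rho H)$ depends only on $G_2$ and $G_3$, and condition (b) of Lemma \ref{force} holds. Conditions (a) and (c) follow from the spectra of the flattenings $123$, $12$ and $13$. So $\rho$ has the form \eqref{rho}, and all seven spectra are as claimed. Lemmas \ref{table} and \ref{mult} give a solution of size $t$.

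Now let $x\in[0,1]^k$. Then $\Lambda$ is positive and weakly decreasing. A solution of size $t$ gives a table, and hence a positive definite matrix $\rho$ by \eqref{rho}. The tensor with flattening $M_{123}=\sqrt{\rho/t}$ has spectra $\lambda(x)^{(t)}$. This defines a continuous map from classes of solutions to classes of tensors. It is surjective by the previous paragraph, since $G_{123}$ determines a tensor up to a change of basis in mode four.

Suppose two tensors of this form are equivalent. They have the same matrices $G_2$ and $G_3$, which are diagonal with distinct entries. So the changes of basis in modes two and three are diagonal, and they commute with \eqref{rho}. The two tables are therefore conjugate by the change of basis in mode one, and the solutions are conjugate by Lemmas \ref{table} and \ref{mult}. Our map is thus a continuous bijection between compact Hausdorff spaces, hence a homeomorphism.
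\end{proof}

\section{The Semi-Algebraic Sections}\label{s4}

Suppose $S,S'\in\F$ cross. Choose one mode from each of $S\cap S'$, $S\setminus S'$ and $S'\setminus S$, and keep the last mode. Give all other modes dimension one. The members of $\F$ then restrict to flattenings of an order four tensor, or to the trivial flattening that records only its squared norm. The restrictions include $2,3,12,13$ and $123$. So Theorem \ref{core} applies to $\F$.

We encode commutative equations as follows. Given real polynomials $p_1,\ldots,p_r$ in $s$ variables, put $Y_i=\frac12(U_i+U_i^*)$ and consider
\begin{equation}\label{comm}
U_iU_j=U_jU_i\quad\text{for all }i,j,\qquad p_1(Y)=\cdots=p_r(Y)=0 .
\end{equation}
A solution of any size, over either field, has a common eigenvector over $\C$. The eigenvalues of the $Y_i$ on this vector form a zero $y\in[-1,1]^s$ of the polynomials. Conversely, such a zero gives a real solution of size two, in which $U_i$ is a rotation with cosine $y_i$ and $Y_i=y_iI$.

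\begin{proof}[Proof of Theorem \ref{dich}(2)]
(a) After an affine change of coordinates, $Z\subseteq[0,1]^k$. A closed semi-algebraic set is a finite union of basic closed sets \cite[Theorem 2.7.2]{BCR}, so
$$Z=\bigcup_a\{y:q_{a1}(y)\ge0,\ldots,q_{am}(y)\ge0\}$$
for some polynomials $q_{ab}$. Let $c>0$ bound all of them on $[0,1]^k$, and put
$$p(y,z)=\prod_a\sum_{b=1}^m\big(q_{ab}(y)-cz_b^2\big)^2 .$$
Then $Z$ is the projection of the zero set of $p$ in $[-1,1]^{k+m}$.

Apply Theorem \ref{core} to the equations \eqref{comm} for $p$, together with $Y_l^*Y_l=x_l^2I$ for $1\le l\le k$. Only these last $k$ parameters vary, and the others are set to zero. Let $\iota(x)=\lambda(x)^{(2)}$. If $x\in Z$, there is a real solution of size two, so $\iota(x)$ is feasible. If $\iota(x)$ is feasible, then $x\ge0$, and a common eigenvector gives a point $y\in Z$ with $y_l^2=x_l^2$ for all $l$. Since $y\ge0$, we have $x=y\in Z$.

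(b) Feasibility asks for a tensor and for orthogonal or unitary matrices that diagonalize its Gram matrices with the given eigenvalues. We may assume $n_d\le n_1\cdots n_{d-1}$, so this is a polynomial system of polynomial size. Hence the problem lies in $\exists\R$.

It is $\exists\R$-complete to decide whether rational polynomials of degree at most two have a common zero in the unit ball \cite{Sch}. Add a variable $y_0$ and the equation $y_0^2+\sum_i y_i^2=1$. The question becomes the existence of a zero in the cube. The system \eqref{comm} for these polynomials has polynomially many terms. By Theorem \ref{core}, the tuple $\lambda(0)^{(2)}$ can be computed in polynomial time, and it is feasible if and only if there is such a zero.

(c) The equation $U^2+I=0$ has a solution of size one over $\C$, and none over $\R$. So the corresponding tuple $\lambda(0)$ is feasible over $\C$ only.
\end{proof}

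\begin{proof}[Proof of Corollary \ref{binary}]
In the proof of (a), take $n=2^q$, as Lemma \ref{table} allows. The format is $8\times n\times n\times8n^2$. Split its four modes into binary modes, in groups $A,B,C,D$. Index the groups $B$ and $C$ by the binary digits of $j$ and $k$, and split $D$ as a copy of $ABC$. We use the principal flattenings, and the three flattenings with row modes $AB$, $AC$ and $ABC$.

For $x\in Z$, take the tensor $\sqrt{\rho/2}$ from the proof of Theorem \ref{core}. The Gram matrix of each binary mode in $A$, $B$ or $C$ is a partial trace of $H/2$, so it is independent of $x$. The same holds for the modes in $D$, because $\sqrt{\rho/2}$ is a symmetric matrix. We prescribe these constant spectra, together with the lists of $\iota(x)$ on $AB$, $AC$ and $ABC$.

Conversely, take a binary tensor with these spectra. Change basis in each mode of $B$ and $C$ so that its Gram matrix is the corresponding partial trace of $H/2$. Since $h_{jk}$ is an affine function of the digits of $j$ and $k$, the operator $H$ is a sum of operators on single binary modes. So condition (b) of Lemma \ref{force} holds, as do (a) and (c). We conclude as before that $x\in Z$.
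\end{proof}

\section{The Limit of Large Dimensions}\label{s5}

We use the theorem $\mathrm{MIP}^*=\mathrm{RE}$ of Ji, Natarajan, Vidick, Wright and Yuen \cite{JNVWY} in its synchronous form. See \cite{KPS} for the passage between synchronous strategies and traces.

\begin{theorem}[\cite{JNVWY}]\label{mip}
There is an algorithm that assigns to each Turing machine finite sets $Q$, $A$ and $L\subseteq(Q\times A)^2$ with the following property. Consider the relations
$$P_{qa}=P_{qa}^*=P_{qa}^2,\qquad\sum_{a\in A}P_{qa}=I,\qquad P_{qa}P_{q'a'}=0\quad\text{for }\big((q,a),(q',a')\big)\in L .$$
If the machine halts, they have a solution in complex matrices. If it does not halt, they have no solution in any tracial ultraproduct of matrix algebras.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{limit}(2)]
We reduce to order four as in Section \ref{s4}, choosing mode $1$ from $S\cap S'$. Substitute $P_{qa}=\frac12(I+U_{qa})$ in the relations of Theorem \ref{mip}. They become polynomial equations in unitaries, with rational coefficients. Let $\lambda=\lambda(0)$ be the tuple that Theorem \ref{core} assigns to them.

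If the machine halts, there is a complex solution of some size $t$. Viewing $\C^t$ as $\R^{2t}$ gives a real solution of size $2t$. So $\lambda^{(2t)}$ is feasible over $\R$.

Now suppose $\delta^\C(\lambda)=0$. We show that the machine halts. There are complex tensors $T_\nu$, in formats enlarged by $t_\nu$, whose spectra are within $o(1)$ of $\lambda^{(t_\nu)}$ in the $\ell^1$ norm. Replace the eigenvalues of $G_{123}$ by those of $\lambda_{123}^{(t_\nu)}$, keeping the eigenvectors. This changes $G_{123}$ by $o(1)$ in trace norm. Partial traces do not increase the trace norm, and the $\ell^1$ distance between the ordered spectra of two Hermitian matrices is at most their distance in trace norm. So the other spectra remain within $o(1)$ of their targets.

The matrices $\rho_\nu=t_\nu G_{123}$ now satisfy condition (a) of Lemma \ref{force} exactly. In particular, they are uniformly bounded. Change basis in modes two and three so that $G_2$ and $G_3$ are diagonal with increasing entries. These two matrices have fixed size, and they converge to the corresponding partial traces of $H/t_\nu$, which do not depend on $\nu$. Hence $\Tr(\rho_\nu H)\to\Tr H^2$. The eigenvalues of $G_{12}$ and $G_{13}$ are $O(1/t_\nu)$, and
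$$\Tr(\rho_\nu)_{12}^2=\tfrac14\,t_\nu\tr G_{12}^2,\qquad \Tr(\rho_\nu)_{13}^2=\tfrac14\,t_\nu\tr G_{13}^2 .$$
So convergence in $\ell^1$ implies that condition (c) holds in the limit.

Let $\M$ be a tracial ultraproduct of the algebras $\Mat_{4t_\nu}(\C)$, along a free ultrafilter. The sequence $(\rho_\nu)$ defines an element of $\M\otimes\Mat_n\otimes\Mat_n$ that satisfies all hypotheses of Lemma \ref{force}. By Lemmas \ref{force}, \ref{table} and \ref{mult}, the relations of Theorem \ref{mip} have a solution in $E\M E$, for a projection $E$ of trace $\frac14$. Since $E$ lifts to a sequence of projections, $E\M E$ is again a tracial ultraproduct of matrix algebras. Hence the machine halts. Finally, $\delta^\R\ge\delta^\C$ because real tensors are complex tensors.
\end{proof}

Feasibility of a single amplification is decidable. So, for a crossing family, no computable function of $\lambda$ bounds the least feasible amplification when one exists. For a laminar family, Theorem \ref{limit}(1) gives the bound $n_2\cdots n_{d-1}$.

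\section{The Fibers}\label{s6}

We end with the second question of \cite{HU}, on the tensors that share their singular values. A \emph{fiber} is the space of tensors with given spectra, up to equivalence. For matrices, a non-empty fiber is a point. Seigal \cite[Section 4]{Sei} studied the fibers for principal flattenings, and asked how to separate the classes inside them. With all seven flattenings of an order four tensor prescribed, the fibers can be essentially arbitrary.

\begin{theorem}\label{fibers}
Consider real tensors of order four, with the singular values of all flattenings prescribed.
\begin{enumerate}
\item For every finitely presented group $\pi$ and every $t$, some fiber is homeomorphic to $\mathrm{Hom}(\pi,O_t)/O_t$.
\item For every compact real algebraic set $Z$, some fiber is homeomorphic to a disjoint union of finitely many copies of $Z$.
\end{enumerate}
\end{theorem}

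\begin{proof}
For the first part, apply Theorem \ref{core} to the equations $w(U)-I=0$, where $w$ runs over the relators of $\pi$.

For the second, scale $Z$ into the open cube $(-1,1)^s$, and take the equations \eqref{comm} for its defining polynomials. Add a variable $J$, with $J^2+I=0$ and $JU_i=U_iJ$ for all $i$. In a real solution of size two, $J$ is conjugate to the rotation by a right angle, and each $U_i$ is a rotation. The matrices that commute with $J$ also commute with the $U_i$. So the space of solutions up to conjugation is
$$\{\phi\in(\R/2\pi\mathbb Z)^s:(\cos\phi_1,\ldots,\cos\phi_s)\in Z\}.$$
No $\sin\phi_i$ vanishes on this set. The signs of the sines therefore split it into $2^s$ disjoint copies of $Z$. Theorem \ref{core}(ii) completes the proof.
\end{proof}

By the Nash--Tognoli theorem \cite[Chapter 14]{BCR}, every closed connected smooth manifold is homeomorphic to a component of a fiber.

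Our dichotomy assumes that the principal flattenings are prescribed, and Lemma \ref{force} depends on three of them. We do not know whether the two crossing flattenings $12$ and $13$ on their own, in a prescribed format, already give an $\exists\R$-complete problem.

\end{document}
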